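# On the optimal inference of fermion thermodynamics at any temperature from the parametrized partition function

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this work we determine how much sign-free simulation is needed to infer the thermodynamics of fermions with a guaranteed error. In place of a fitted constant-energy contour, we use an exact identity that relates fermions at inverse temperature $\beta$ to bosonic simulations at higher temperatures. It holds for any interaction and requires neither a spectral gap nor the absence of phase transitions. For $N$ particles at fixed density, the number of samples falls from the $e^{O(N\beta)}$ of direct reweighting to $e^{O(N\sqrt\beta)}$, and to $e^{O(N\beta^{1/3})}$ if the entropy is linear in temperature. We also prove a lower bound for all schemes that rely on thermodynamic data at nonnegative values of the statistics parameter. At low temperature our exponent is within a factor $\sqrt5$ of this bound. It is asymptotically exact for the free energy at high accuracy and for the ground state energy.

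## I. Introduction

Path integral simulations give numerically exact thermodynamics for bosons and distinguishable particles [1]. For fermions the path weights have both signs, and the usual remedy is to sample bosons and reweight with the sign of the permutation. At inverse temperature $\beta$ this takes of order $e^{2\beta\Delta}$ samples, where the free energy difference $\Delta$ between fermions and bosons is extensive [2].

Xiong and Xiong introduced a parametrized partition function in which each pair exchange has weight $\xi$ [3]. They then proposed to reach fermions ($\xi=-1$) at any temperature by fitting constant-energy contours to data at $\xi\ge0$ [4]. Extrapolations in $\xi$ have since been applied to electrons [5] and helium-3 [6], and recast as a Taylor series [7]. They come with no general error bound, and neither do more recent approximate schemes [8]. He *et al.* showed that the partition function has zeros at $\xi=-1,-1/2,\dots,-1/(N-1)$ at zero temperature [9]. In a noninteracting model they found that contour fits fail at low temperature even at high order [10]. They suggested fitting the fermionic partition function in temperature instead, noted that such a fit cannot be expected to cross a phase transition, and left interacting systems open. To our knowledge, reweighting has remained the best way of using these simulations that is guaranteed for every interaction and temperature.

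In this work, we keep the idea of Refs. [4,10] that temperature is a useful direction of inference, and remove the fitting. We obtain an explicit estimator with a proved error bound, whose cost exponent grows as $\sqrt\beta$ instead of $\beta$. We then prove that this growth cannot be improved using thermodynamic data at $\xi\ge0$ alone.

Several ingredients have precedents. Fermion energies were extracted from short imaginary times by Lanczos and Bayesian analysis in Ref. [11]; see Ref. [12] for Lanczos methods with noisy correlators. Polynomials of degree about $\sqrt\beta$ approximate $e^{-\beta x}$ on a bounded interval [13], which gives algorithms for bounded Hamiltonians with accessible matrix elements [14]. Brown and Grabovsky found the worst-case extrapolation error of Laplace transforms known on a fixed interval [15]. In our problem the Hamiltonian is unbounded, the noise grows exponentially with imaginary time, and the bottom of the spectrum is unknown. We treat it with a formula of Carleman type [16] whose weight is matched to this noise.

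## II. Theory

We set $k_B=1$, write $\beta=1/T$ for the target inverse temperature, and write $t$ for a general one. The parametrized partition function is

$$
Z(\xi,t)=\frac1{N!}\sum_p\xi^{N_p}Z_p(t),\qquad Z_p(t)=\mathrm{Tr}\big(\hat p\,e^{-t\hat H}\big), \tag{1}
$$

where $N_p$ is the least number of pair exchanges that produce the permutation $p$. Its energy is $E(\xi,t)=-\partial_t\ln Z(\xi,t)$. We assume only that $\hat H$ commutes with permutations, that $e^{-t\hat H}$ has finite trace for $t>0$, and that $Z_p(t)\ge0$. By the Feynman–Kac formula this includes confined particles with Coulomb repulsion or hard cores.

Subscripts $B$ and $F$ refer to $\xi=1$ and $\xi=-1$. The fermionic levels are $E_0\le E_1\le\cdots$, and $F_{B,F}(t)=-t^{-1}\ln Z_{B,F}(t)$. Both free energies are nondecreasing in $t$, because entropy is nonnegative, and

$$
F_B(t)\le F_F(t)\le E_0. \tag{2}
$$

A *bosonic sample* at $t$ is a permutation drawn with probability $Z_p(t)/[N!Z_B(t)]$. Its sign $\sigma=(-1)^{N_p}$ has mean $Z_F(t)/Z_B(t)$. We regard $Z_B(t)$ as known and measure cost by the number $M$ of independent samples. When the mean sign is small, direct reweighting needs

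$$
M_{\rm dir}\sim\varepsilon^{-2}e^{2\beta[F_F(\beta)-F_B(\beta)]} \tag{3}
$$

samples to obtain $F_F(\beta)$ within $\varepsilon T$.

Our scheme uses a reference inverse temperature $\tau<\beta$ and two numbers $\Delta,S$ such that

$$
F_F(\beta)-F_B(\tau)\le\Delta,\qquad \tau[F_F(\beta)-F_F(\tau)]\le S\le\tau\Delta. \tag{4}
$$

These require no fermionic simulation. By Eq. (2), any variational energy $E_{\rm var}\ge E_0$ gives the valid choice $\Delta=E_{\rm var}-F_B(\tau)$, $S=\tau\Delta$. One may lower $S$ to any upper bound on the fermionic entropy at $\tau$.

We now derive the identity. Let $b=\beta-\tau$, choose $0<\alpha\le\pi/4$, and set

$$
a=b\sin\alpha,\qquad\kappa=a\Delta,\qquad g=\alpha-\tan\frac\alpha2,\qquad s(y)=\frac a{\cosh y}.
$$

A bounded analytic function on the strip $0<\mathrm{Re}\,\theta<\pi/2$ obeys the Poisson formula [17]

$$
f(\alpha)=\int_{-\infty}^\infty\big[P_+(y)f(\tfrac\pi2+iy)+P_-(y)f(iy)\big]dy,\qquad
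P_\pm(y)=\frac{\sin2\alpha}{\pi(\cosh2y\pm\cos2\alpha)}.
$$

The positive kernels $P_+$ and $P_-$ have masses $2\alpha/\pi$ and $1-2\alpha/\pi$. For $x\ge0$ we take

$$
f(\theta)=\exp\Big[-\frac{ax}{\sin\theta}+\kappa\Big(\theta-\tan\frac\theta2\Big)\Big].
$$

This function is bounded, since $1/\sin\theta$ and $\tan(\theta/2)$ have nonnegative real parts in the strip. Using $\tan(\pi/4+iy/2)=\mathrm{sech}\,y+i\tanh y$ and taking real parts, we get

$$
\begin{aligned}
e^{-bx}={}&e^{\pi\kappa/2-\kappa g}\int P_+(y)\cos[\kappa(y-\tanh y)]\,e^{-(\Delta+x)s(y)}dy\\
&+e^{-\kappa g}\int P_-(y)\cos\Big[\frac{ax}{\sinh y}+\kappa\Big(y-\tanh\frac y2\Big)\Big]dy .
\end{aligned}\tag{5}
$$

The second line is at most $e^{-\kappa g}$ in modulus for every $x\ge0$. The first line involves only times $s\le a$, and its factor $e^{-\Delta s}$ will cancel the growth of the bosonic noise.

For the energy we apply $-b\,\partial_b=\tan\alpha\,\partial_\alpha$ at fixed $a$ and $\kappa$. This gives Eq. (5) with $bxe^{-bx}$ on the left and $P_\pm$ replaced by $P_\pm\Lambda_\pm$, where

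$$
\Lambda_\pm(y)=-\kappa\tan\frac\alpha2+2\tan\alpha\,[\cot2\alpha\pm\pi P_\pm(y)],\qquad|\Lambda_\pm|\le\kappa+2. \tag{6}
$$

The bound holds because $\pi P_+\le\tan\alpha$ and $\pi P_-\le\cot\alpha$, so the bracket has modulus at most $1/\sin2\alpha$.

For a trial energy $E$, define

$$
G(E)=e^{\beta E}Z_F(\beta),\qquad U(E)=b\,[E_F(\beta)-E]\,G(E).
$$

Draw $y$ with density $\pi P_+(y)/2\alpha$, take one bosonic sample at $t=\tau+s(y)$, and record

$$
Y(E)=\frac{2\alpha}\pi e^{\pi\kappa/2-\kappa g}\cos[\kappa(y-\tanh y)]\;e^{tE-\Delta s(y)}Z_B(t)\,\sigma. \tag{7}
$$

Suppose $E\le F_F(\beta)$. Then every $x=E_k-E$ is nonnegative. We multiply Eq. (5) and its derivative by $e^{-\tau x}$ and sum over the fermionic levels. Since $e^{\tau E}Z_F(\tau)\le e^S$,

$$
|\langle Y\rangle-G|\le e^{S-\kappa g},\qquad|\langle Y\Lambda_+\rangle-U|\le(\kappa+2)e^{S-\kappa g}. \tag{8}
$$

Moreover $e^{tE}Z_B(t)\le e^{t[E-F_B(\tau)]}\le e^{t\Delta}$ for $t\ge\tau$, so

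$$
|Y|\le\tfrac12e^{\pi\kappa/2-\kappa g+\tau\Delta}. \tag{9}
$$

The condition $E\le F_F(\beta)$ involves the unknown answer. However, it is the same as $G(E)\le1$, so we can enforce it by scanning $E$ upward:

1. Generate $M$ pairs $(y,\sigma)$. Let $\bar G(E)$ and $\bar U(E)$ be the sample means of $Y$ and $Y\Lambda_+$.
2. On the grid $E=F_B(\tau)+jT$, $j=0,1,\dots$, stop at the first point with $\bar G(E)\ge1/4$.
3. Return $E-T\ln\bar G$ for the free energy and $E+\bar U/(b\bar G)$ for the energy.

## III. Results

Balancing the bias (8) against the noise (9) gives the main result, proved in Appendix A.

**Result 1 (finite temperature).** *Assume Eq. (4), $0<\tau\le\beta/2$ and $0<\varepsilon,\delta\le1$. Put*

$$
\ell=S+\ln\frac{32(\beta\Delta+2)}\varepsilon,\qquad\kappa=\sqrt{2(\beta-\tau)\Delta\,\ell},
$$

*and suppose $4\ell\le(\beta-\tau)\Delta$. With*

$$
M=\Big\lceil\tfrac12\ln\frac{4(\beta\Delta+1)}\delta\;e^{\pi\kappa+2(\tau\Delta-S)}\Big\rceil \tag{10}
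$$

*bosonic samples, all at inverse temperatures between $\tau$ and $\tau+\kappa/\Delta$, the scheme returns both $F_F(\beta)$ and $E_F(\beta)$ within $\varepsilon T$, with probability at least $1-\delta$.*

If $4\ell>(\beta-\tau)\Delta$, the exponent in Eq. (3) is already below $16\ell$ and direct reweighting can be used. At lower temperatures, the choice $S=\tau\Delta$ gives, apart from logarithmic terms,

$$
\ln M\simeq\pi\Delta\sqrt{2\beta\tau}\qquad\text{in place of}\qquad2\beta\Delta. \tag{11}
$$

As a first example, consider the system of Ref. [4]: $N$ particles in a two-dimensional harmonic trap, with $\hbar=m=\omega=1$ and Coulomb repulsion of any strength. Repulsion lowers $Z_B$, so

$$
Z_B(1)\le e^{-N}\prod_{k\ge1}(1-e^{-k})^{-(k+1)}<e^{2-N}.
$$

Hence $\tau=1$ and $S=\Delta=E_{\rm var}-N+2$ satisfy Eq. (4) for all $\beta\ge2$.

Next consider an extensive system with $E_0-F_B(\tau_0)\le cN$ for some fixed $\tau_0$. Then $\Delta=cN$ is valid for all $\tau\ge\tau_0$, and Eq. (10) gives $\ln M=O(N\sqrt\beta)$ for large $N$. This holds whether or not a phase transition lies between $\tau$ and $\beta$. If the entropy at $\tau$ is at most $\gamma N/\tau$, as in a Fermi liquid, then as $N\to\infty$

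$$
\frac{\ln M}N\le\pi\sqrt{2c\gamma\beta/\tau}+2c\tau+o(1).
$$

Choosing $\tau\propto\beta^{1/3}$ gives $\ln M=O(N\beta^{1/3})$.

At zero temperature we use a different kernel with the same upward scan, as described in Appendix B.

**Result 2 (ground state).** *Let $\eta>0$ and $0<\delta\le1$, and assume Eq. (4) with $E_0+\eta$ in place of $F_F(\beta)$. Let $\ell_0>0$ solve $\sinh\ell_0=6\ell_0e^S$, so that $\ell_0=S+\ln(S+1)+O(1)$. Put $\kappa=(\ell_0+1)\sqrt{\Delta/2\eta}$. Then*

$$
M=\big\lceil2\ln(2\kappa^2/\delta)\,e^{\pi\kappa+2(\tau\Delta-S)}\big\rceil \tag{12}
$$

*bosonic samples give a number in $[E_0,E_0+\eta]$ with probability at least $1-\delta$.*

One may ask whether data from the whole half plane $\xi\ge0$ allow something better. We call an *inference scheme* any procedure that knows $N,\tau,\Delta,S$ and the function $Z_B$, and makes at most $M$ adaptive queries. Each query chooses any $\xi\ge0$ and $t>0$. It returns a permutation drawn with weight $\xi^{N_p}Z_p(t)$, together with $\ln Z(\xi,t)$ and $tE(\xi,t)$, each with an independent standard Gaussian error. This class contains the schemes of Results 1 and 2. It also contains the fits of Refs. [3,4,10], at any order, applied to such data.

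We write $A\ll B$ for $A/B\to0$ and consider the limit $\beta\Delta\to\infty$ with

$$
\ln(\beta\Delta)\ll S\le\tau\Delta\ll\sqrt{\beta\Delta S},\qquad0\le\ln(1/\varepsilon)\ll\beta\Delta. \tag{13}
$$

This includes $\Delta,S\propto N$ at fixed $\tau$ and $\varepsilon$, with $\beta\to\infty$ and $N\gg\ln\beta$. Appendix C proves the following.

**Result 3 (lower bound).** *In the limit (13), an inference scheme that returns $F_F(\beta)$ within $\varepsilon T$ with probability at least $2/3$, for every Hamiltonian obeying Eq. (4), needs*

$$
\ln M\ge(1-o(1))\,\pi\sqrt{2\beta\Delta\max\{S/4,\ \ln(1/\varepsilon)\}}. \tag{14}
$$

*For $E_F(\beta)$ the same bound holds with $S/4$ in place of the maximum. For the ground state problem of Result 2, with $\beta=S/\eta$ in Eq. (13), it needs*

$$
\ln M\ge(1-o(1))\,\pi S\sqrt{\Delta/2\eta}. \tag{15}
$$

In the same limit, with $\delta=1/3$, Eq. (10) gives

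$$
\ln M=(1+o(1))\,\pi\sqrt{2\beta\Delta[S+\ln(1/\varepsilon)]}.
$$

The ratio to Eq. (14) is asymptotically at most $\sqrt5$. It tends to 2 at fixed $\varepsilon$, and to 1 when $\ln(1/\varepsilon)\gg S$. Equation (12) matches Eq. (15), including the constant.

## IV. Conclusions

In summary, the energy and free energy of interacting fermions can be inferred from bosonic simulations at any temperature, with a proved error and no fitting form. The exponent of the sign problem then grows as $\sqrt\beta$. No constant-energy contour, nor any other treatment of the same data, can guarantee slower growth.

The cost remains exponential in $N$, and we have not tested the scheme numerically. We have counted independent samples without time-step bias; autocorrelation and the calculation of $Z_B$ are separate costs. The lower bound is a worst case, attained by specially constructed lattice Hamiltonians. It does not apply to methods that use more information about $\hat H$, such as its locality or its matrix elements, and it does not prevent a fit from working for a particular system. Closing the factor of 2 at fixed $\varepsilon$ remains open.

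**DATA AVAILABILITY**

This work is analytical, and no data were generated.

## Appendix A: The details of the finite temperature bound

The choice of $\kappa$ means $\sin\alpha=\sqrt{2\ell/b\Delta}\le1/\sqrt2$, so $\alpha\le\pi/4$ and $S\le\ell\le\kappa\le\beta\Delta$. Define

$$
\Phi(\alpha)=g\sin\alpha=\alpha\sin\alpha+\cos\alpha-1. \tag{A.1}
$$

Since $\Phi'=\alpha\cos\alpha\ge\sin\alpha\cos\alpha$, we have $\Phi\ge\frac12\sin^2\alpha$. Hence $\kappa g=b\Delta\Phi\ge\ell$.

Put $\varepsilon_1=\varepsilon/[16(\beta\Delta+2)]\le1/32$ and $A=e^{\pi\kappa/2+\tau\Delta-S}$. Call a grid point valid if $E\le F_F(\beta)$. The first grid point is valid, and there are at most $\beta\Delta+1$ valid points. At each of them, Eqs. (8) and (9) give

$$
|\langle Y\rangle-G|\le\varepsilon_1/2,\qquad|Y|\le\varepsilon_1A/4.
$$

By Hoeffding's inequality, $|\bar G-\langle Y\rangle|>\varepsilon_1/2$ has probability at most $2e^{-2M/A^2}$. The same holds for $\bar U$ with all errors multiplied by $\kappa+2$. By Eq. (10) and the union bound, with probability at least $1-\delta$,

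$$
|\bar G-G|\le\varepsilon_1,\qquad|\bar U-U|\le(\kappa+2)\varepsilon_1 \tag{A.2}
$$

at all valid points. We assume this from now on.

The last valid point has $G>1/e$, hence $\bar G>1/4$. The scan therefore stops at a valid point, where $\bar G\ge1/4$ and $G>1/5$. Since $F_F(\beta)=E-T\ln G$, the free energy error is at most $5\varepsilon_1T\le\varepsilon T$.

The function $t\mapsto\ln[e^{tE}Z_F(t)]$ is convex. Comparing its value at $\tau$ with its tangent at $\beta$ gives

$$
0\le U/G\le S-\ln G\le\kappa+2.
$$

Therefore

$$
\Big|\frac{\bar U}{\bar G}-\frac UG\Big|\le\frac{|\bar U-U|+(U/G)|\bar G-G|}{\bar G}\le8(\kappa+2)\varepsilon_1\le\frac\varepsilon2.
$$

Dividing by $b\ge\beta/2$ bounds the energy error by $\varepsilon T$. This proves Result 1.

## Appendix B: The details of the ground state bound

We use the modified Bessel function

$$
K_{i\kappa}(z)=\frac12\int_{-\infty}^\infty e^{-z\cosh u+i\kappa u}du,\qquad z>0. \tag{B.1}
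$$

Its Laplace transform [18, Eq. 6.611.3] gives, for $\cosh u=1+x/\Delta$ and $x\ge-\Delta$,

$$
W(x)\equiv\frac{\sin\kappa u}{\kappa\sinh u}=\frac{\sinh\pi\kappa}{\pi\kappa}\int_0^\infty K_{i\kappa}(z)\,e^{-z-zx/\Delta}dz. \tag{B.2}
$$

For $x\ge0$, $u$ is real and $|W|\le1$. For $x<0$, $u=iv$ with $v\ge\sqrt{2|x|/\Delta}$, and $W\ge\sinh(\kappa v)/\kappa v$.

Moving the contour in Eq. (B.1) to $\mathrm{Im}\,u=\pi/2-1/\kappa$ gives $|K_{i\kappa}(z)|\le e^{1-\pi\kappa/2}K_0(z\sin\kappa^{-1})$. Here $\kappa\ge2$, because $\ell_0>3$ and $\eta\le\Delta$. Since $\int_0^\infty K_0\,dz=\pi/2$,

$$
\frac{\sinh\pi\kappa}{\pi\kappa}\int_0^\infty|K_{i\kappa}|\,dz\le\frac{e^{1+\pi\kappa/2}}{4\kappa\sin\kappa^{-1}}\le e^{\pi\kappa/2}. \tag{B.3}
$$

For $E\le E_0+\eta$, write $t=\tau+z/\Delta$ and define

$$
Q(E)=\sum_ke^{-\tau(E_k-E)}W(E_k-E)=\frac{\sinh\pi\kappa}{\pi\kappa}\int_0^\infty K_{i\kappa}(z)\,e^{tE-z}Z_F(t)\,dz.
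$$

Draw $z$ with density proportional to $|K_{i\kappa}|$, and replace $Z_F(t)$ by $Z_B(t)\sigma$. Because $e^{tE-z}Z_B(t)\le e^{\tau\Delta}$, this gives an unbiased estimator of $Q$ bounded by $e^{\pi\kappa/2+\tau\Delta}$.

Let $\eta'=\eta\ell_0^2/(\ell_0+1)^2$. If $E\le E_0$, then $|Q|\le e^S$. If $E_0+\eta'\le E\le E_0+\eta$, the ground state has $\kappa v\ge\ell_0$ and contributes at least $6e^S$. Other levels below $E$ contribute positively, and the rest contribute at least $-e^S$. Thus $Q\ge5e^S$.

Scan upward from $F_B(\tau)$ in steps of $\eta-\eta'\ge\eta/(\ell_0+1)$. At most $(\ell_0+1)\Delta/\eta+1\le\kappa^2$ grid points satisfy $E\le E_0+\eta$, and one of them lies in $[E_0+\eta',E_0+\eta]$. By Hoeffding's inequality and Eq. (12), all their sample means are within $e^S$ of $Q$ with probability at least $1-\delta$. The first point whose mean exceeds $3e^S$ then lies in $(E_0,E_0+\eta]$. This proves Result 2.

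## Appendix C: General consideration of inference from $\xi\ge0$

We use the two-point method [19], constructing Hamiltonians $\hat H,\hat H'$ with nearly identical data and different answers. All statements refer to the limit (13), and $C$ denotes absolute constants.

**The two systems.** Put

$$
\eta=S/\beta,\qquad\Omega=\Delta-\eta-3/\tau=(1-o(1))\Delta,\qquad X=\beta\Omega.
$$

We define $\kappa$, $v$, $D=\kappa^2e^{\kappa v}$ and an even function $\nu$ in one of two ways.

*Case I*, used when $\ln(1/\varepsilon)\ge S/4$. Define $\alpha$ by $X\Phi(\alpha)=\ln(1/20\varepsilon)$, so that $\alpha\to0$. Set

$$
v=0,\qquad\kappa=X\sin\alpha=(1+o(1))\sqrt{2\beta\Delta\ln(1/\varepsilon)},\qquad\nu(u)=\tfrac14D\cos\kappa u.
$$

*Case II*, for any $\varepsilon\le1$. Define $v>0$ and $\kappa$ by $X(1-\cos v)=S$ and $\kappa v=S-\tau\eta-3\ln(\beta\Delta)$. Then $v\to0$ and $\kappa=(1+o(1))\sqrt{\beta\Delta S/2}$. Set

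$$
\nu(u)=-\frac{e^{\kappa v}\sin v\,\cos\kappa u}{\pi(\cosh u-\cos v)}.
$$

In both cases,

$$
S-\tau\eta-\ln D\to\infty,\qquad\tau\Omega\ll\kappa,\qquad|\nu(u)|\le D/2\ \text{ for }|\mathrm{Im}\,u|\le1/\kappa. \tag{C.1}
$$

For the last bound in Case II, factorizing into hyperbolic sines gives $|\cosh u-\cos v|\ge|\cos(\mathrm{Im}\,u)-\cos v|$. Hence $|\nu|\le Ce^{\kappa v}/v\le C\kappa e^{\kappa v}$.

Let $n(u)=Du+\int_0^u\nu$, and define $u_j$ by $n(u_j)=j+\frac12$ for $j\ge0$. The fermionic levels of $\hat H'$ are $\Omega\cosh u_j$, together with one extra level $\Omega\cos v$ in Case II. Those of $\hat H$ are defined in the same way with $\nu=0$ and no extra level. In both systems the bosonic levels are $0$ and $B_j=\Omega\cosh[(2j+1)/3D]$, each taken twice.

Since $n'\le3D/2$, we have $\Omega\cosh u_j\ge B_j$. We can therefore pair each fermionic level $e_F$ with its own bosonic level $e_B\le e_F$, using $e_B=0$ for the extra level. We realize each pair with two particles on two lattice sites, whose states $|l,l'\rangle,|l',l\rangle$ have the Hamiltonian

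$$
\tfrac12(e_F+e_B)-\tfrac12(e_F-e_B)\,\hat p_{12}.
$$

Each unpaired bosonic level is a doubly occupied site, and all other configurations are excluded. Off-diagonal elements are nonpositive, so all path weights are nonnegative. The two traces in Eq. (1) are $Z_B\pm Z_F$, and $Z_F\le Z_B/2$ in both systems. Pinning further particles on separate sites gives any $N\ge2$ without changing $Z(\xi,t)$.

**Both systems satisfy the hypotheses.** Comparison with an integral gives, for $z\ge2$,

$$
\sum_je^{-z(\cosh u_j-1)}\le1+\tfrac32De^zK_0(z)\le2D, \tag{C.2}
$$

and the same holds for the bosonic grid. By Eq. (C.1), $\tau\Omega\ge\ln D$. Thus $Z_B(\tau)\le6$ and $F_B(\tau)\ge-2/\tau$. Also $u_0\le1/D$, so $E_0\le\Omega+1/\tau$. It follows that

$$
E_0+\eta-F_B(\tau)\le\Delta,\qquad\tau[E_0+\eta-F_F(\tau)]\le\tau\eta+\ln(1+2eD)\le S.
$$

These are the hypotheses of Result 2, and they imply Eq. (4).

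**The data are close.** Write $z=\Omega t$. Poisson summation gives

$$
\sum_{j\ge0}e^{-z\cosh u_j}=\frac12\sum_{m\in\mathbb Z}(-1)^m\int_{-\infty}^\infty e^{-z\cosh u}\,n'(u)\,e^{2\pi imn(u)}du.
$$

For $m\ne0$, move the contour to $\mathrm{Im}\,u=\mathrm{sgn}(m)/\kappa$. There $|e^{2\pi imn}|\le e^{-\pi|m|D/\kappa}\le e^{-\pi|m|\kappa}$. Hence

$$
\sum_{j\ge0}e^{-z\cosh u_j}=DK_0(z)+\int_0^\infty e^{-z\cosh u}\nu\,du+O\big(De^{-\pi\kappa}K_0(z\cos\kappa^{-1})\big). \tag{C.3}
$$

Write the $\nu$ integral as half the integral over the real line, replace $\cos\kappa u$ by $e^{i\kappa u}$, and move the contour to $\mathrm{Im}\,u=\pi/2-1/\kappa$. In Case II the pole at $u=iv$ contributes $-e^{-z\cos v}$, which exactly cancels the extra level. On the new contour the integrand is bounded in both cases by

$$
CDe^{-\pi\kappa/2}\exp[-z\cosh(\mathrm{Re}\,u)\sin\kappa^{-1}].
$$

On this contour and on those with $m\neq0$, applying $z\partial_z$ adds a factor of modulus at most $z\cosh(\mathrm{Re}\,u)$. The difference $d=Z_F'-Z_F$ between the two systems therefore obeys, for every $t>0$,

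$$
|d|+|t\partial_td|\le C\kappa De^{-\pi\kappa/2}K_0(z/2\kappa)\le C\kappa^2De^{-\pi\kappa/2}Z_B(t). \tag{C.4}
$$

The last step uses $K_0(z/2\kappa)\le K_0(z)+\ln2\kappa$, which follows from $zK_1(z)\le1$. It also uses $Z_B\ge1+3DK_0(z)$, which follows by comparison with an integral. The same comparison bounds $|t\partial_tZ_B|$ and $|t\partial_tZ_F|$ by $CD$.

Now $Z(\xi,t)\ge(1+\xi)Z_B/4$, and its values in the two systems differ by $(1-\xi)d/2$. For all $\xi\ge0$ and $t>0$, the quantities $\ln Z(\xi,t)$, $tE(\xi,t)$ and the logarithms of the nonzero permutation probabilities thus differ by at most

$$
\zeta=C\kappa^2D^2e^{-\pi\kappa/2}.
$$

One query has relative entropy at most $C\zeta^2$ between the two systems. By the chain rule, $M$ adaptive queries have at most $CM\zeta^2$. If the two systems have disjoint sets of acceptable answers, success probability $2/3$ requires total variation distance at least $1/3$. Pinsker's inequality then gives $CM\zeta^2\ge2/9$, that is,

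$$
\ln M\ge\pi\kappa-4\kappa v-12\ln\kappa-C=(1-o(1))\pi\kappa. \tag{C.5}
$$

**The answers differ in Case I.** We evaluate Eq. (B.1) at $z=X$ on its steepest descent path [20], $u=r+i\varphi(r)$ with $\sin\varphi=(r/\sinh r)\sin\alpha$. The integrand is real there and $\varphi'$ is odd, so

$$
K_{i\kappa}(X)=\int_0^\infty e^{-X\cosh r\cos\varphi-\kappa\varphi}dr.
$$

The function $X\cos\varphi+\kappa\varphi$ is maximal on $[0,\pi/2]$ at $\varphi=\alpha$. Hence $X\cosh r\cos\varphi+\kappa\varphi\le X\cosh r+X\Phi(\alpha)$, and

$$
K_{i\kappa}(X)\ge e^{-X\Phi(\alpha)}K_0(X)=20\varepsilon K_0(X).
$$

Since $1\le X\le\kappa^2$, we have $K_0(X\cos\kappa^{-1})\le CK_0(X)$. Also $e^{-\pi\kappa}\ll\varepsilon\to0$. Equation (C.3) gives $Z_F'(\beta)/Z_F(\beta)\ge1+(5-o(1))\varepsilon$, so the free energies differ by more than $2\varepsilon T$.

**The answers differ in Case II.** Here $E_0'=\Omega-\eta$ and $E_0>\Omega$, so the acceptable intervals for the ground state energy are disjoint. By Eq. (C.2),

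$$
F_F(\beta)\ge\Omega-T\ln2D,\qquad F_F'(\beta)\le\Omega-ST.
$$

These differ by more than $2T$ by Eq. (C.1). Finally, with $w_j=X(\cosh u_j-1)$,

$$
\beta[E_F'(\beta)-E_0']\le\sum_j(S+w_j)e^{-S-w_j}\le Se^{-S}\sum_je^{-w_j/2}\le2SDe^{-S}=o(S).
$$

Since $E_F(\beta)>\Omega$, the energies differ by at least $(1-o(1))ST>2T$.

Inserting the two values of $\kappa$ into Eq. (C.5) gives Eqs. (14) and (15) and the bound for the energy. This proves Result 3.
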